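# Strongly consistent forecasting of stationary Gaussian processes: impossibility and the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Györfi and Sancetta asked whether one forecasting rule can learn the best predictor of every stationary ergodic Gaussian process, with error tending to zero almost surely. We show that no such rule exists, and we find the exact threshold. On the class of processes whose excess prediction variance from $k$ past values is at most $d_k$, strong consistency is possible if and only if $d_k\log k\to0$.

## 1. The problem and the results

A *process* means a real, centred, stationary Gaussian sequence $(Y_t)_{t\in\mathbb Z}$. Put $m_t=\mathbb E[Y_t\mid Y_1,\dots,Y_{t-1}]$. A *forecaster* is a sequence of Borel functions $g_t=g_t(Y_1,\dots,Y_{t-1})$. It is *strongly consistent* for $Y$ if $g_t-m_t\to0$ almost surely.

**Open problem** (Györfi and Sancetta [1]). Is some forecaster strongly consistent for every ergodic process?

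### Previous results

- Bailey [2] and Ryabko [3] proved impossibility for binary stationary ergodic sequences; see also [4]. Their constructions do not give Gaussian examples.
- Györfi and Lugosi [5] obtained consistency in the Cesàro sense for all ergodic Gaussian processes.
- Schäfer [6] obtained strong consistency for Gaussian processes with absolutely summable Wold coefficients, under further conditions giving an autoregressive expansion with a controlled tail. Related partial results are collected in [1].

I cite these results from memory, and the proofs below do not use them. I know of no later solution.

### New results

Define
$$\sigma_k^2=\operatorname{Var}(Y_0\mid Y_{-1},\dots,Y_{-k}),\qquad \sigma^2=\lim_k\sigma_k^2,\qquad D(k)=\sigma_k^2-\sigma^2 .$$
Every process has $D(k)\downarrow0$. An *envelope* is a positive nonincreasing sequence $(d_k)_{k\ge0}$ tending to zero.

**Theorem 1.** There is an absolute constant $c>0$ with the following property. For every forecaster, envelope $d$ and $\delta>0$, there is an ergodic process with continuous spectral density $f$ such that $|f-1|\le\delta$, $D(k)\le d_k$ for all $k$, and almost surely
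$$\limsup_t\frac{|g_t-m_t|}{\sqrt{d_t\log t}}\ge c,\qquad \limsup_t|g_t-m_t|\ge c\limsup_k\sqrt{d_k\log k}.$$

Taking $d_k=(\log(k+2))^{-1/2}$ answers the problem negatively: every forecaster has almost surely *unbounded* error on some such process.

**Theorem 2.** Let $\alpha=10^{-6}$. There is an explicit forecaster such that, for every process, almost surely
$$|g_t-m_t|\le5\sqrt{D(\lfloor t^\alpha\rfloor)\log t}+O(t^{-\alpha}).$$

Theorem 2 assumes no spectral density, invertibility, mixing or ergodicity. Its constants are not optimized.

**Corollary 3.**

(a) Given an envelope $d$, some forecaster is strongly consistent for all ergodic processes with $D\le d$ if and only if $d_k\log k\to0$.

(b) One forecaster has error $o(\sqrt{\log t})$ almost surely for every process. If $0<\lambda_t=o(\sqrt{\log t})$, no forecaster has error $O(\lambda_t)$ almost surely for every ergodic process.

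*Proof.* Part (a) and the first claim of (b) are immediate from the theorems. For the last claim, use Theorem 1 with $d_t=\sup_{s\ge\max(t,2)}\lambda_s/\sqrt{\log s}$. Then $\sqrt{d_t\log t}/\lambda_t\ge d_t^{-1/2}\to\infty$. ∎

Finally, the classical summability assumptions do not suffice on their own.

**Theorem 4.** No forecaster is strongly consistent for all processes with a positive spectral density and absolutely summable Wold and autoregressive coefficients.

### The idea taken from Kneip and Liebl

Kneip and Liebl [7] observe that the optimal reconstruction of a missing part of a random function is generally not a regression operator. They work instead with all linear functionals of finite variance. They identify the optimum by orthogonality and estimate it without assuming square-summable coefficients.

We take the past as the observed part and the next value as the missing part. An autoregressive expansion is then the analogue of a regression operator, and $D(k)$ is the squared truncation error in their variance norm. The proof of Theorem 2 never expands the optimal predictor. It uses only the orthogonality relations (1) below.

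For example, if $e$ is standard white noise, then $Y_t=e_t-e_{t-1}$ has no square-summable autoregressive expansion. But $D(k)=1/(k+1)$, so Theorem 2 gives strong consistency. When autoregressive coefficients $c_j$ exist and $f$ is bounded, $D(k)\le\|f\|_\infty\sum_{j>k}c_j^2$, so any tail of order $o(1/\log k)$ suffices.

## 2. Preliminaries

Let $\mathbb T=\mathbb R/\mathbb Z$ and $z=e^{2\pi i\theta}$, and let $|\theta|$ be the distance to $0$. Integrals with no indicated measure are Lebesgue integrals. The letters $C,c$ denote positive absolute constants.

Let $\mu$ be the spectral measure. The map $z^s\mapsto Y_{t-s}$ extends to Kolmogorov's isometry $\varphi\mapsto\varphi[t]$ from complex $L^2(\mu)$ into $L^2(\mathbb P)$. Functions supported on disjoint symmetric subsets of $\mathbb T$ give independent Gaussian families.

Let $m_t^\infty=\mathbb E[Y_t\mid Y_s,\ s<t]$, and define $\Phi\in L^2(\mu)$ by $\Phi[t]=Y_t-m_t^\infty$. Let $\mathcal A$ consist of the uniform limits on the circle of real polynomials in $z$ with constant term $1$. Innovations are orthogonal to the past, so
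$$|\Phi|^2d\mu=\sigma^2d\theta,\qquad \int P\overline\Phi\,d\mu=\sigma^2\quad(P\in\mathcal A).\tag{1}$$
Hence
$$D(k)=\min\{\|Q-\Phi\|_\mu^2: Q\in\mathcal A\text{ a polynomial of degree}\le k\}.\tag{2}$$

A finite sum $Z=\sum_i\varphi_i[t]\overline{\psi_i[t]}$ is a *quadratic form* with *kernel* $q(\theta,\theta')=\sum_i\varphi_i(\theta)\overline{\psi_i(\theta')}$. Write $\|q\|^2=\iint|q|^2d\mu\,d\mu$. We use three standard facts.

- **(G1)** $\mathbb EZ=\int q(\theta,\theta)\,d\mu$, and $\mathbb P(|Z-\mathbb EZ|>x\|q\|)\le Ce^{-cx}$.
- **(G2)** If $Z\ge0$ and $\mathbb EZ>0$, then $\mathbb P(Z\le x\,\mathbb EZ)\le\sqrt{ex}$.
- **(G3)** $\mathbb P(|\varphi[t]|>x\|\varphi\|_\mu)\le4e^{-x^2/2}$.

The tail bound in (G1) follows from the Hanson–Wright inequality. For (G2), diagonalization gives $\mathbb Ee^{-sZ}\le(1+2s\mathbb EZ)^{-1/2}$; apply Markov's inequality with $s=1/(2x\mathbb EZ)$.

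We also use Gaussian concentration: a maximum of centred jointly Gaussian variables with variances at most $v$ deviates from its mean by more than $x$ with probability at most $2e^{-x^2/(2v)}$.

## 3. Proof of Theorem 1

For $P\in\mathcal A$ with $\|P-1\|_\infty\le1/10$, let $\mathbb P_P$ be the law of the process with spectral density $|P|^{-2}$. It is ergodic because its spectral measure has no atoms. Since $1/P\in\mathcal A$, the function $P$ is orthogonal in $L^2(\mu)$ to $z^s$ for all $s\ge1$. Thus $\Phi=P$. If $P$ is a polynomial and $t>\deg P$, then $m_t=(1-P)[t]$.

**Lemma 5.** There is an absolute $c_0>0$ with the following property. Let $Q\in\mathcal A$ have degree at most $2n$, and let $\epsilon>0$ satisfy $\|Q-1\|_\infty+\sqrt2\epsilon\le1/10$. For every forecaster there is $P\in\mathcal A$ of degree at most $2n$, with $\|P-Q\|_\infty\le\sqrt2\epsilon$, such that
$$\mathbb P_P\Big(\max_{2n<t\le3n}|g_t-m_t|\le c_0\epsilon\sqrt{\log n}\Big)=o(1)$$
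as $n\to\infty$, uniformly in $Q$, $\epsilon$ and $g$.

*Proof.* **A random perturbation.** For $1\le j\le n$ put
$$\psi_j=\frac1n\sum_{|s|<n}\Big(1-\frac{|s|}n\Big)\Big(\cos\frac{2\pi js}n+\sin\frac{2\pi js}n\Big)z^{n+s}.$$
These polynomials satisfy
$$\sum_j|\psi_j|\le\sqrt2,\qquad \int|\psi_j|^2=\beta^2:=\frac{2n^2+1}{3n^3},\qquad \sum_j\int|\psi_j|^2z^u=0\quad(0<|u|<n).\tag{3}$$
For the first claim, let $F\ge0$ be the Fejér kernel divided by $n$. Then $|\psi_j|\le(F(\theta+j/n)+F(\theta-j/n))/\sqrt2$ and $\sum_jF(\theta+j/n)=1$. The other two claims follow from
$$(\cos x+\sin x)(\cos y+\sin y)=\cos(x-y)+\sin(x+y).$$

Set $P_\omega=Q-\epsilon\sum_j\omega_j\psi_j$. Draw $\omega\in(-1,1)^n$ with density proportional to $\prod_j(1-\omega_j^2)^4$, and then draw $y=(Y_1,\dots,Y_{3n})$ from $\mathbb P_{P_\omega}$. Let $p(\omega,y)$ be the joint density.

For $2n<t\le3n$, the vector $v_t=(\psi_j[t])_{j\le n}$ is a function of $y$ alone, and
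$$m_t=(1-Q)[t]+\epsilon\langle v_t,\omega\rangle .$$

**Typical parameters and data.** By the law of large numbers, for a suitable absolute $C_1$ the set
$$\Omega=\Big\{\omega:\sum_j(1-|\omega_j|)^{-4}\le C_1n\Big\}$$
has probability $1-o(1)$.

Let $\mathcal Y$ be the set of $y$ such that $\|y\|_2^2\le6n$ and any two different entries $u,u'$ of the list $(\pm v_t)_{2n<t\le3n}$ satisfy
$$\|u\|_1+\|u'\|_1-\|u+u'\|_1\ge\sqrt n/10.\tag{4}$$
We claim that $\mathcal Y$ has probability $1-o(1)$, uniformly in $\omega$.

The spectral density lies in $[1.1^{-2},0.9^{-2}]$, so $\|y\|_2^2$ has mean at most $4n$ and variance $O(n)$. By (3) and Cauchy–Schwarz, the left side of (4) has mean at least
$$\sqrt{2/\pi}\;n\beta\,\big(2/1.1-\sqrt2/0.9\big)\ge0.15\sqrt n .$$
Each norm in (4) is a maximum, over sign vectors, of Gaussian variables whose variances are at most $10$ by (3). Gaussian concentration and a union bound prove the claim.

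**Shifting the parameter.** Fix $\omega\in\Omega$, $y\in\mathcal Y$, and a vector $h$ with $\|h\|_\infty\le\tau\le n^{-1/3}$. Consider the segment $\omega+sh$, $|s|\le1$.

Since $1-|\omega_j|\ge(C_1n)^{-1/4}$, for large $n$ we have $1-|\omega_j+sh_j|\ge(1-|\omega_j|)/2$. The second derivative in $s$ of the log prior is therefore at least $-Cn\tau^2$.

The norm of a Toeplitz matrix is at most the supremum of the modulus of its symbol. Along the segment, the covariance matrix $\Sigma$ of the data thus satisfies $\|\Sigma'\|\le C\tau$ and $\|\Sigma''\|\le C\tau^2$, and also $\|\Sigma^{-1}\|\le C$. Hence the second derivative of
$$-\tfrac12\log\det\Sigma-\tfrac12y^\top\Sigma^{-1}y$$
has modulus at most $C(n+\|y\|_2^2)\tau^2$.

Altogether, $\frac{d^2}{ds^2}\log p(\omega+sh,y)\ge-Kn\tau^2$ for an absolute $K$. Take $\tau=\sqrt{\log n/(Kn)}$. The arithmetic–geometric mean inequality gives
$$p(\omega+h,y)+p(\omega-h,y)\ge2n^{-1/2}p(\omega,y).\tag{5}$$

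**Disjoint translates.** Put $c_0=1/(50\sqrt K)$ and $x=c_0\epsilon\sqrt{\log n}$. For $y\in\mathcal Y$, let $E_y$ be the set of $\omega\in\Omega$ for which $\max_{2n<t\le3n}|g_t-m_t|\le x$. For each $u$ in our list, put $h_u=\tau\operatorname{sgn}(u)$, coordinatewise.

The $2n$ sets $E_y+h_u$ are disjoint. Otherwise $h_u-h_{u'}$ is a difference of two points of $E_y$, which gives
$$\epsilon\langle u-u',h_u-h_{u'}\rangle\le4x.$$
But $(a-b)(\operatorname{sgn}a-\operatorname{sgn}b)\ge|a|+|b|-|a+b|$ for real $a,b$. By (4), the left side is at least $\epsilon\tau\sqrt n/10=5x$, a contradiction.

Since $h_{-u}=-h_u$, inequality (5) now yields
$$\int p(\omega,y)\,d\omega\ge\sum_u\int_{E_y}p(\omega+h_u,y)\,d\omega\ge2\sqrt n\int_{E_y}p(\omega,y)\,d\omega .$$
Integrate over $\mathcal Y$. The joint probability that all the errors are at most $x$ is at most $1/(2\sqrt n)+o(1)$. Some $\omega$ therefore has the required property. ∎

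**Completion of the proof.** We proceed in stages, as in the constructions of Bailey and Ryabko. Assume $\delta\le0.3$. By monotonicity of $d$, there is an infinite set $\mathcal N$ along which $d_{2n}\log n\to\limsup_kd_k\log k$.

Start with $P_0=1$, $n_0=0$, $\epsilon_0=1$ and $r_0=\delta/3$. At stage $\ell$, choose $n_\ell>n_{\ell-1}$ in $\mathcal N$ so large that the bound in Lemma 5 is below $2^{-\ell}$ and $\epsilon_\ell:=\frac14\sqrt{d_{2n_\ell}}$ satisfies
$$\epsilon_\ell\le\epsilon_{\ell-1}/2,\qquad \sqrt2\epsilon_\ell\le2^{-\ell}\min_{i<\ell}r_i .$$
Apply the lemma with $Q=P_{\ell-1}$ to obtain $P_\ell$.

As $P\to P_\ell$ uniformly, the law of $(Y_1,\dots,Y_{3n_\ell})$ converges in total variation. The coefficients of the linear functions $m_t$, $t\le3n_\ell$, also converge. So there is $r_\ell>0$ such that every admissible $P$ with $\|P-P_\ell\|_\infty\le r_\ell$ satisfies
$$\mathbb P_P\Big(\max_{2n_\ell<t\le3n_\ell}|g_t-m_t|\le\tfrac12c_0\epsilon_\ell\sqrt{\log n_\ell}\Big)<2^{-\ell}.$$

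The uniform limit $P=\lim P_\ell$ satisfies $\|P-P_\ell\|_\infty\le r_\ell$ for every $\ell\ge0$. In particular, $f=|P|^{-2}$ is continuous and $|f-1|\le\delta$. For $2n_{\ell-1}\le k<2n_\ell$, formula (2) gives
$$D(k)\le0.9^{-2}\|P-P_{\ell-1}\|_\infty^2\le0.9^{-2}\cdot8\epsilon_\ell^2\le d_k .$$

By Borel–Cantelli, almost surely each large $\ell$ has a time $t\in(2n_\ell,3n_\ell]$ with
$$|g_t-m_t|>\tfrac18c_0\sqrt{d_{2n_\ell}\log n_\ell}.$$
Both assertions follow with $c=c_0/8$. ∎

## 4. Proof of Theorem 2

### The forecaster

For $k=2,4,8,\dots$ put
$$a=k^{10},\quad r=a^{10},\quad b=r^{10},\quad M=b^{10},\quad N=M^{10}=k^{10^5}.$$
The *block* of $k$ consists of the times $N<t\le(2k)^{10^5}$.

Let $w(\theta)=\sum_{j<N}w_jz^j$ be the positive multiple of $(1+z)^{N-1}$ with $\int|w|^2=1$. Let $\kappa_s(\theta)=c_se^{-s|\theta|}$ have integral one, so that $s/2\le c_s\le s$. For $s\in\{a,b\}$ define
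$$\Pi(x)=\Big|\sum_{j=0}^{N-1}w_je^{-2\pi ijx}Y_{N-j}\Big|^2,\qquad \hat f_s=\kappa_s*\Pi,\qquad \hat V=\min\Big\{\kappa_a*\frac1{\hat f_a},\ \frac k{\hat f_b}\Big\}.\tag{6}$$

Let $\hat h=\sum_{j=1}^{b^3}\hat h_jz^j$, where $\hat h_j$ is the $j$th Fourier coefficient of the even function $\log\hat V$, rounded down to a multiple of $1/M$. Write $P_h=\sum_{i=0}^Mh^i/i!$. On the block of $k$, set
$$g_t=(1-P_{\hat h})[t].$$
The polynomial $1-P_{\hat h}$ has no constant term and has degree less than $N$, so this is a forecaster. Set $g_t=0$ before the first block and when $\Pi\equiv0$.

Factorizing an estimated log spectrum is a classical method [8]. Here there are two additional difficulties:

- Sample spectra need not concentrate near sharp peaks of $\mu$. The second term in $\hat V$ suppresses those peaks.
- The fitted filter depends on the data to which it is applied. We show that it is almost unchanged when the signs of narrow frequency bands are flipped.

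### Conventions

The forecaster is scale equivariant, and the case $\mu=0$ is trivial. So assume $\mu(\mathbb T)=1$, and take $k$ large.

An event is *likely* if it has probability $1-O(1/k)$. The *grid* is $M^{-1}\mathbb Z/\mathbb Z$. The grid and the block have size polynomial in $k$, so failure probabilities $Ce^{-ck}$ survive union bounds over both.

Call a positive function *$s$-regular* if its logarithm is $s$-Lipschitz. The convolution of $\kappa_s$ with any nonzero positive measure is $s$-regular. In particular, $\hat V$ is $b$-regular. Put $f_s=\kappa_s*\mu$. Directly from the definition of $\kappa_s$,
$$\mu([\theta-\tfrac1s,\theta+\tfrac1s])\le\frac{Cf_s(\theta)}s,\qquad \int_J\frac{d\mu}{f_s}\le\frac Cs,\qquad \kappa_b*u\le2u,\tag{7}$$
for arcs $J$ of length $1/s$ and $a$-regular functions $u$.

Put $\rho=M^{-3}$. For a deterministic $b$-regular $u$, the quadratic form $\int u\Pi$ has kernel
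$$q(\theta,\theta')=\int u(x)w(\theta-x)\overline{w(\theta'-x)}\,dx.$$
We have $|w(\theta)|^2\le N\cos^{2N-2}(\pi\the\theta)$, which is at most $Ne^{-M^4}$ for $|\theta|\ge\rho$. Also $\max u\le e^b\min u$. Together with Cauchy–Schwarz, these bounds give
$$q(\theta,\theta)=(1+O(b\rho))u(\theta),\qquad |q(\theta,\theta')|^2\le Cu(\theta)u(\theta')\big(\mathbf 1_{|\theta-\theta'|\le2\rho}+\rho\big).\tag{8}$$
This applies to $\hat f_s(x)$ with $u=\kappa_s(x-\cdot)$.

### Step 1. A deterministic partition

The partition depends on $\mu$ and is used only in the analysis. Define probability measures
$$\pi_{s,x}(d\theta)=\kappa_s(x-\theta)\mu(d\theta)/f_s(x).$$
They satisfy $\pi_{s,x}\le e^2\pi_{s,x'}$ when $|x-x'|\le1/s$.

Cut $\mathbb T$ at the points $\pm(v+j/M)$, $0\le j<M/2$, where $0<v<1/M$. Let $\partial$ be the set of points within $2\rho$ of a cut. For uniformly distributed $v$, a fixed point lies in $\partial$ with probability at most $8M\rho$. Sum $\pi_{s,x}(\partial)$ over $s\in\{a,b\}$ and $x\in s^{-1}\mathbb Z/\mathbb Z$, and average over $v$. This shows that we can fix $v$ with
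$$\pi_{s,x}(\partial)\le CbM\rho=Cb^{-19}\qquad(s\in\{a,b\},\ x\in\mathbb T).\tag{9}$$

Assign the endpoints symmetrically. We obtain arcs $I$ of length at most $2/M$, with midpoints $\theta_I$. The symmetric sets $A=I\cup(-I)$ are the *bands*.

Call $I$ *heavy* if $f_b(\theta_I)>(b/r)f_a(\theta_I)$, and *light* otherwise. Let $H$ be the union of the heavy arcs. From (7) and the inequality $\kappa_a(x-\theta)f_a(\theta)\le af_a(x)$, we get
$$\pi_{a,x}([\theta-\tfrac1b,\theta+\tfrac1b])\le Ca/r=Ca^{-9}\qquad(\theta\notin H).\tag{10}$$

By (7) again, $\int f_b/f_a\le2\int d\mu/f_a\le C$. On each arc $[j/b,(j+1)/b)$ that meets $H$, we have $f_b/f_a\ge cb/r$. So at most $Cr$ of these arcs meet $H$, and
$$\int_Hd\mu/f_b\le Cr/b.\tag{11}$$

### Step 2. Four likely estimates

Let $\tilde\Pi$ be the sum, over the bands $A$, of the periodograms $\Pi$ computed from the processes $(\mathbf 1_A[t])_t$. Define $\tilde f_s$, $\tilde V$ and $\tilde h$ from $\tilde\Pi$ as before. Put $f_a^\circ=\kappa_a*(\mathbf 1_{H^c}\mu)$ and $\eta=e^{-\sqrt a}$. The following events are likely, for $s\in\{a,b\}$:
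$$\hat f_s\ge s^{-3}f_s\ \text{ on }\mathbb T,\qquad \hat f_b\ge r^{-3}f_b\ \text{ on }H,\tag{12}$$
$$|\log\hat f_s-\log\tilde f_s|\le Cb^{-6}\ \text{ on }\mathbb T,\tag{13}$$
$$f_a^\circ\le\hat f_a+Ca^{-4}f_a\le(1+C/a)\hat f_a\ \text{ on }\mathbb T,\tag{14}$$
$$\int\hat f_a/(f_a+\eta)\le1+1/k.\tag{15}$$

*Proof of (12).* By regularity, it suffices to prove the bounds with an extra constant factor at $s$ points and at $Cr$ points, respectively. By (8) and (G2), the failure probabilities are $O(s^{-1/2})$ and $O(r^{-1/2})$.

*Proof of (13).* The kernel of $\hat f_s(x)-\tilde f_s(x)$ is $q$ restricted to pairs in different bands. This form has mean zero. By (8) and (9), its kernel has squared norm at most $Cb^{-19}f_s(x)^2$. By (G1), it is likely that $|\hat f_s-\tilde f_s|\le b^{-9}f_s$ on the grid. Now use (12) and regularity.

*Proof of (14).* The part of $\hat f_a(x)$ with kernel $q\mathbf 1_{H\times H}$ is nonnegative. The remainder has mean $(1+O(b\rho))f_a^\circ(x)$. By (8) and (10), its kernel has squared norm at most $Ca^{-9}f_a(x)^2$. Apply (G1) on the grid and extend by regularity. The last inequality in (14) follows from (12).

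*Proof of (15).* The left side equals $\int u\Pi$, where $u=\kappa_a*(1/(f_a+\eta))$ satisfies $\int u\,d\mu\le1$. Splitting this convolution at distance $2/\sqrt a$ gives
$$u\le4\sqrt a/f_a+ae^{-\sqrt a}.$$
By (7), the measure $u\,d\mu$ gives mass at most $Ca^{-1/2}$ to every arc of length $1/a$. Hence (8) gives $\|q\|^2\le Ca^{-1/2}=Ck^{-5}$, and (G1) proves (15).

In Steps 3–5, inequalities involving $\hat V$, $\hat h$ or $\tilde h$ are asserted on the events (12)–(15). All probabilities remain unconditional.

### Step 3. The estimated innovation variance

We claim that
$$G:=\exp\Big(-\int\log\hat V\Big)\le\sigma_k^2+C/k.\tag{16}$$

Put $W=\kappa_a*(1/\hat f_a)$. Then $-\log\hat V\le-\log W+W\hat f_b/k$. Jensen's inequality gives $-\int\log W\le\int\log\hat f_a$. Also, by (7),
$$\int W\hat f_b=\int(\kappa_b*\hat f_a)/\hat f_a\le2.$$
Using (15) and Jensen's inequality again,
$$\log G\le\int\log(f_a+\eta)+3/k.$$

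Choose $Q=\prod_{j=1}^k(1-\zeta_jz)$ with $\|Q\|_\mu^2\le\sigma_k^2$. We may assume $|\zeta_j|\le1$, because replacing a larger $\zeta_j$ by $1/\overline{\zeta_j}$ decreases $|Q|$ on the circle. Thus $|Q|\le2^k$ and $\int\log|Q|=0$.

Choose $\theta_j$ with $\zeta_je^{2\pi i\theta_j}\ge0$. Let $E$ be the set of points within $k^{-3}$ of some $\theta_j$, so that $|E|\le2k^{-2}$. At distance at least $k^{-3}/2$ from all the $\theta_j$, each factor of $Q$ has modulus at least $ck^{-3}$. There $|(\log|Q|^2)'|\le Ck^4$. Consequently,
$$|Q(x)|^2\le e^{C/k}|Q(\theta)|^2\qquad(x\notin E,\ |x-\theta|\le k^{-5}).$$

When $|x-\theta|>k^{-5}$, we have $\kappa_a(x-\theta)\le a\eta$. Hence $U=|Q|^2(f_a+\eta)$ satisfies
$$\int_{E^c}U\le e^{C/k}\sigma_k^2+4^k(a+1)\eta\le s_0:=\sigma_k^2+C_2/k$$
for an absolute $C_2\ge1$. Also $U\le4^k(a+1)$ everywhere. Therefore
$$\int\log\frac U{s_0}\le\int_{E^c}\Big(\frac U{s_0}-1\Big)+Ck|E|\le\frac Ck .$$
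Since $\int\log U=\int\log(f_a+\eta)$, this proves (16).

### Step 4. Replacing the filter by a sign-invariant one

Let $\mathcal H$ be the set of polynomials $h=\sum_{j=1}^{b^3}h_jz^j$ with $h_j\in M^{-1}\mathbb Z$ and $\sum|h_j|\le b$. Then $\log|\mathcal H|\le Cb^3\log k$.

The Fourier coefficients $\gamma_j$ of a real $b$-Lipschitz function satisfy $\sum_{j\ge1}j^2|\gamma_j|^2\le b^2/(8\pi^2)$. By Cauchy–Schwarz, $\sum_{j\ge1}|\gamma_j|\le b/2$ and $\sum_{j>b^3}|\gamma_j|\le b^{-1/2}$. Rounding changes the coefficients by at most $b^{-7}$ in total. Hence $\hat h,\tilde h\in\mathcal H$, and
$$|e^{\hat h}|^2=(1+O(b^{-1/2}))\,G\hat V,\qquad \|\hat h-\tilde h\|_\infty\le Cb^{-4}.\tag{17}$$
For the second bound, (13) gives $|\log\hat V-\log\tilde V|\le Cb^{-6}$. Passing to the first $b^3$ Fourier terms costs a factor of at most $b^{3/2}$.

By (11), (12) and (14),
$$\int_H\hat V\,d\mu\le\frac{Ckr^4}b,\qquad \int_{H^c}\hat V\,d\mu\le\int\frac{f_a^\circ}{\hat f_a}\le2.\tag{18}$$
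Together with (16) and (17), this shows that $\|e^{\hat h}\|_\mu$ and $\|e^{\tilde h}\|_\mu$ are at most $C$.

For $h\in\mathcal H$, put $R_h=\sum_Ie^{h(\theta_I)}\mathbf 1_I$. Since $|h|\le b$ and $|dh/d\theta|\le2\pi b^4$,
$$\|P_h-e^h\|_\infty\le b^{-4},\qquad |R_h-e^h|\le Cb^{-6}|e^h|.\tag{19}$$
It follows that $\|P_{\hat h}-R_{\tilde h}\|_\mu\le Cb^{-4}$.

Apply (G3) with $x=b^2$ to $P_h-R_{h'}$, for all $h,h'\in\mathcal H$ and all $t$ in the block. There are at most $\exp(Cb^3\log k)$ cases. So it is likely that, throughout the block,
$$|(P_{\hat h}-R_{\tilde h})[t]|\le Cb^{-2}.\tag{20}$$

### Step 5. The energy of the error

For $t$ in the block, put
$$\xi_I=\mathbf 1_I[t],\qquad e_I=(\Phi\mathbf 1_I)[t],\qquad p_I=e^{\tilde h(\theta_I)},\qquad S_t=\sum_I|p_I\xi_I-e_I|^2 .$$
We claim it is likely that, throughout the block,
$$S_t\le D(k)+C/k.\tag{21}$$
Expand the square into three terms.

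*The innovation term.* By (1), $\sum_I|e_I|^2$ has mean $\sigma^2$, and its kernel has squared norm at most $2/M$. By (G1), it is likely to equal $\sigma^2+O(1/k)$ throughout the block.

*The cross term.* Fix $h\in\mathcal H$. By (1) and (19), the form $\sum_Ie^{h(\theta_I)}\xi_I\overline{e_I}$ has mean
$$\int R_h\overline\Phi\,d\mu=\sigma^2+O(b^{-6}\|e^h\|_\mu).$$
Its kernel has squared norm
$$\sum_I|e^{h(\theta_I)}|^2\mu(I)\,\sigma^2|I|\le Cb^{-10}\|e^h\|_\mu^2.$$
Apply (G1) with $x=b^4$, and take a union bound over $h$ and $t$. It is likely that $\sum_Ip_I\xi_I\overline{e_I}=\sigma^2+O(1/b)$ throughout the block.

*The filter term.* By (17), $|p_I|^2\le(1+C/k)G\hat V(\theta_I)$. Put $\nu_t=\sum_{I\text{ light}}|\xi_I|^2\delta_{\theta_I}$.

The form $(\kappa_a*\nu_t)(x)$ has mean at most $e^{a/M}f_a^\circ(x)$. By (10), its kernel has squared norm at most
$$Cf_a(x)^2\sum_{I\text{ light}}\pi_{a,x}(I)^2\le Ca^{-9}f_a(x)^2 .$$
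Apply (G1) on the grid, extend by regularity, and use (12) and (14). It is likely that $\kappa_a*\nu_t\le(1+C/a)\hat f_a$ on $\mathbb T$, throughout the block. Then
$$\sum_{I\text{ light}}\hat V(\theta_I)|\xi_I|^2\le\int\frac{\kappa_a*\nu_t}{\hat f_a}\le1+\frac Ca .$$

By (G3), it is also likely that $|\xi_I|^2\le k\mu(I)$ for all $I$, throughout the block. Then (18) gives
$$\sum_{I\text{ heavy}}\hat V(\theta_I)|\xi_I|^2\le2k\int_H\hat V\,d\mu\le\frac Ck .$$
With (16), we obtain $\sum_I|p_I\xi_I|^2\le\sigma_k^2+C/k$.

Adding the three terms gives $S_t\le\sigma_k^2-2\sigma^2+\sigma^2+C/k$, which is (21).

### Step 6. Random signs

For a band $A$, put $T_A=\operatorname{Re}\sum_{I\subset A}(p_I\xi_I-e_I)$. Each band contains at most two arcs, so $\sum_AT_A^2\le2S_t$.

The Gaussian families belonging to different bands are independent and symmetric. Negating the family of one band $A$ leaves $\tilde\Pi$, and hence every $p_I$, unchanged. It negates $T_A$ and fixes the other $T_{A'}$. Thus the law of $(T_A)_A$ is invariant under all sign changes.

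Conditioning on the absolute values, as in Efron [9], Hoeffding's inequality gives
$$\mathbb P\Big(\Big|\sum_AT_A\Big|>2\sqrt{\log N}\Big(\sum_AT_A^2\Big)^{1/2}\Big)\le2N^{-2}.$$
The block has $O(N)$ times. Moreover,
$$m_t^\infty-g_t=(P_{\hat h}-\Phi)[t]=\operatorname{Re}(P_{\hat h}-R_{\tilde h})[t]+\sum_AT_A .$$
By (20) and (21), it is therefore likely that, throughout the block,
$$|g_t-m_t^\infty|\le\sqrt{8(D(k)+C/k)\log t}+Cb^{-2}.$$
Since $k$ runs through powers of two, Borel–Cantelli shows that almost surely this holds on all large blocks.

Finally, $m_t^\infty-m_t$ is centred Gaussian with variance $D(t-1)$. Almost surely its modulus is eventually at most $2\sqrt{D(t-1)\log t}$. Since $k\ge\frac12t^{10\alpha}$ and $\sqrt8+2<5$, the theorem follows. ∎

## 5. Proof of Theorem 4

Let $\mathcal W$ be the open ball of radius $1/2$ about $1$ in the Banach algebra of real even functions with absolutely summable Fourier coefficients. For $f\in\mathcal W$, the function $\log f$ belongs to this algebra. Exponentiating plus and minus its analytic half shows that the Wold and autoregressive coefficients are absolutely summable. Write $\mathbb P^f$ and $m_t^f$ for the law and predictor of the process with spectral density $f$.

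Suppose $g$ is strongly consistent throughout $\mathcal W$. Then the sets
$$F_n=\Big\{f\in\mathcal W:\ \mathbb P^f\Big(\sup_{t\ge n}|g_t-m_t^f|>1\Big)\le\tfrac12\Big\}$$
cover $\mathcal W$. They are relatively closed. Indeed, the corresponding finite-horizon probabilities are lower semicontinuous in $f$ by Fatou's lemma, and hence so is their supremum. By Baire's theorem, some $F_{n_0}$ has an interior point $f_0$.

Approximating $1/f_0$ by positive trigonometric polynomials and using the Fejér–Riesz theorem, we may assume $f_0=v|Q|^{-2}$. Here $v>0$, and $Q\in\mathcal A$ is a polynomial of some degree $p$ with no zeros in the closed unit disc. Fix $\epsilon>0$ so small that
$$f_j=f_0\,(1+\epsilon z^j+\epsilon z^{-j})\in F_{n_0}\qquad\text{for all }j\ge1 .$$

**The predictors separate.** Under $f_j$, the sequence $e_t=Q[t]$ has variance $v$, covariance $v\epsilon$ at lag $j$, and covariance zero at every other positive lag. For $t>p$,
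$$\Delta_t:=m_t^{f_j}-m_t^{f_0}=\mathbb E^{f_j}[e_t\mid Y_1,\dots,Y_{t-1}].$$
If $p<s,s'\le n<j$, it follows that $\operatorname{Cov}(\Delta_{j+s},e_{s'})=v\epsilon\mathbf 1_{s=s'}$. So the variables $\Delta_{j+s}$ have mutual $L^2$ distances at least $\epsilon\sqrt v$. Their variances are at most $v$.

By Sudakov's inequality, their expected maximum is at least $c\epsilon\sqrt{v\log(n-p)}$. By Gaussian concentration, we can fix $n$ such that
$$\mathbb P^{f_j}\Big(\max_{j<t\le j+n}|\Delta_t|>2\Big)\ge0.9\qquad\text{for all }j>n .$$

**The forecaster cannot follow.** Let $E_j=\{\max_{j<t\le j+n}|g_t-m_t^{f_0}|>1\}$. Strong consistency gives $\mathbb P^{f_0}(E_j)\to0$.

Let $\gamma$ be the covariance sequence of $f_0$, which decays geometrically. The covariance matrices of $(Y_1,\dots,Y_{j+n})$ under $f_j$ and $f_0$ have squared Frobenius distance
$$\epsilon^2\sum_s(j+n-|s|)_+\big(\gamma(s-j)+\gamma(s+j)\big)^2\le4\epsilon^2\sum_u(n+|u|)\gamma(u)^2 .$$
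Their eigenvalues lie in $[1/2,3/2]$. So the Kullback–Leibler divergence of the first Gaussian law from the second is bounded in $j$. This divergence is at least
$$\mathbb P^{f_j}(E_j)\log\big(1/\mathbb P^{f_0}(E_j)\big)-\log2,$$
and therefore $\mathbb P^{f_j}(E_j)\to0$.

For large $j$, with $\mathbb P^{f_j}$-probability greater than $1/2$, some $t>j\ge n_0$ thus has $|g_t-m_t^{f_j}|>1$. This contradicts $f_j\in F_{n_0}$. ∎
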